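\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}[section]

\newcommand{\jump}{\mathcal{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Tm}{\mathrm{T}_{\max}}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\title{A direct approach to densities for piecewise deterministic\\ Markov processes with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gwi\.zd\.z and Tyran-Kami\'nska proved that a piecewise deterministic Markov process with boundary and with non-singular characteristics induces a substochastic semigroup on $L^1$, whose generator extends a transport operator with a non-local boundary condition. We give a short, self-contained proof of both statements in full generality. Averaging in time shows that the transition function itself acts as a strongly continuous semigroup on $L^1$. The generator is then found by applying Green's identity to a product of two functions. No generation or perturbation theorem is used.

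\medskip
\noindent\emph{Keywords:} substochastic semigroup, transport equation, non-local boundary condition, Green's identity

\noindent\emph{MSC:} 47D06, 60J25, 60J35
\end{abstract}

\section{Introduction}

A piecewise deterministic Markov process (PDMP), in the sense of Davis \cite{davis84,davis93}, moves along a flow $\phi$ between its jumps. Jumps occur spontaneously at a rate $q$, and they are also forced whenever the flow reaches the outgoing boundary of the state space $E$. The new position is drawn from a kernel $\jump$ and may lie on the incoming boundary. Infinitely many jumps may occur in a finite time.

Given a measure $m$ on $E$, one would like to know whether a process started with a density has a density at every later time, and which equation governs it. For processes without forced jumps this was answered in \cite{tyran09}. The general case is due to Gwi\.zd\.z and Tyran-Kami\'nska \cite[Theorems 2.5 and 2.8]{GT}. Their proof has four stages. They establish a perturbation theorem combining those of Kato \cite{kato} and Greiner \cite{greiner}. Building on \cite{ABL07,ABL09}, they determine the generator for the flow killed at the first jump and solve a stationary boundary value problem. They then construct a semigroup by perturbation. Finally, they match its resolvent, term by term, with that of the process and invert the Laplace transform. The perturbation theorem was extended by the same method in \cite{tyran20}. We know of no other proof in this generality.

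The purpose of this paper is to obtain both theorems, stated in Section~\ref{s:main}, directly from the process. For existence we only keep track of null sets. A process started with a density spends no time in an $m$-null set, so time averages of its law have continuous orbits in $L^1$. These averages converge weakly to the initial density, and the Hahn--Banach theorem finishes the proof. For the generator we apply Green's identity to $fv$, where $f$ satisfies the boundary condition and $v$ is a discounted expectation of the process. The jump terms cancel the boundary terms, and the required resolvent equation remains.

Section~\ref{s:flow} proves all the facts about the flow that we need, including the existence of traces and Green's identity. Section~\ref{s:proofs} contains the two arguments just described. Apart from the strong Markov property, we use only textbook analysis. The perturbation theorem of \cite{GT} is not needed, but it has other applications, and an independent short proof of it is given in Appendix~\ref{s:app}.

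Several ingredients are classical. Time averages and weak density are the usual means of showing that a weakly continuous semigroup is strongly continuous \cite[Theorem I.5.8]{EN}. Measures with norm-continuous orbits under a Markov semigroup were studied by Hille and Worm \cite{HW}. See also \cite{RT}, where strong continuity is obtained for a reference measure built from the process. Mollification along the flow comes from Arlotti, Banasiak and Lods \cite{ABL09}. The equation and the boundary condition satisfied by $v$ go back to Davis \cite{davis93}, and forward equations with forced jumps were derived by duality in \cite{bect}.

\section{Main results}\label{s:main}

\subsection{Preliminaries}\label{s:prel}

Let $\{\phi_t\}_{t\in\R}$ be a jointly continuous flow on a separable metric space $\tE$, and let $E^0\subset\tE$ be a Borel set. The outgoing and incoming boundaries and their hitting times are
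\[
\Gamma^\pm=\{z\notin E^0:\phi_{\mp s}(z)\in E^0\text{ for all small }s>0\},\qquad
t_\pm(x)=\inf\{t>0:\phi_{\pm t}(x)\in\Gamma^\pm\}.
\]
As in \cite{GT}, these sets and functions are Borel, and the flow enters and leaves $E^0$ only through $\Gamma^-$ and $\Gamma^+$. That is, for $x\in E^0$ the interval $I_x=(-t_-(x),t_+(x))$ contains $0$, the \emph{arc} $\{\phi_s(x):s\in I_x\}$ lies in $E^0$, and $\phi_{\pm t_\pm(x)}(x)\in\Gamma^\pm$ whenever $t_\pm(x)<\infty$. One arc starts at each point of $\Gamma^-$, and one arc ends at each point of $\Gamma^+$. The state space is $E=E^0\cup(\Gamma^-\setminus\Gamma^+)$. Functions on $E$ are extended by zero outside $E$.

Let $q\colon E\to[0,\infty)$ be Borel and let $\jump$ be a transition probability from $E\cup\Gamma^+$ to $E$. We write $\jump v(x)=\int_E v(y)\jump(x,dy)$. The process started at $x\in E$ satisfies $X(t)=\phi_t(x)$ before a time $\tau_1$ with
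\begin{equation}\label{e:tau}
\mathbb{P}_x(\tau_1>t)=\one_{[0,t_+(x))}(t)\exp\Big\{-\int_0^t q(\phi_r(x))\,dr\Big\}.
\end{equation}
If $\tau_1<\infty$, then $X(\tau_1)$ is drawn from $\jump(\phi_{\tau_1}(x),\cdot)$ and the procedure is repeated. This gives jump times $\tau_0=0,\tau_1,\tau_2,\dots$, and at $\tau_\infty=\lim_n\tau_n$ the process is sent to a cemetery state outside $E$. The result is the \emph{minimal process} with characteristics $(\phi,q,\jump)$. It is a right-continuous strong Markov process, with transition function
\[
P_t(x,C)=\mathbb{P}_x(X(t)\in C,\ t<\tau_\infty),\qquad x\in E,\ C\in\mathcal{B}(E).
\]

A \emph{substochastic semigroup} on $L^1=L^1(E,m)$ is a $C_0$-semigroup $\{P(t)\}_{t\ge0}$ of positive contractions. It is \emph{stochastic} if it preserves integrals. It is \emph{induced} by the process if
\begin{equation}\label{e:ind}
\int_C P(t)f\,dm=\int_E P_t(x,C)f(x)\,m(dx),\qquad f\in L^1,\ C\in\mathcal{B}(E),\ t\ge0.
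\end{equation}

\subsection{Existence of the induced semigroup}

We work under the four assumptions of \cite{GT}.

\begin{assumption}\label{a:1}
The measure $m$ is a $\sigma$-finite Radon measure on $\tE$, and there is a nonnegative Borel function $(t,x)\mapsto J_t(x)$ such that
\[
J_0(x)=1,\qquad J_{t+s}(x)=J_t(\phi_s(x))J_s(x),\qquad m(\phi_t(C))=\int_C J_t\,dm
\]
for all $s,t\in\R$, $x\in\tE$ and $C\in\mathcal{B}(\tE)$.
\end{assumption}

Taking $t=-s$ shows that $J>0$. For a Borel function $f$ we use throughout the notation
\[
f_x(s)=f(\phi_s(x))J_s(x).
\]
If $f$ is nonnegative or integrable, Assumption~\ref{a:1} gives
\begin{equation}\label{e:cv}
f_x(r+s)=f_{\phi_r(x)}(s)J_r(x)\qquad\text{and}\qquad\int_{\phi_s(C)}f\,dm=\int_C f_x(s)\,m(dx).
\end{equation}

\begin{assumption}\label{a:2}
For every $x$ the function $r\mapsto q(\phi_r(x))$ is locally integrable on $\R$.
\end{assumption}

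\begin{assumption}\label{a:3}
There are $\sigma$-finite Borel measures $m^\pm$ on $\Gamma^\pm$ such that, for all Borel $f\ge0$,
\begin{equation}\label{e:bd}
\int_{\{x\in E^0:\,t_\pm(x)<\infty\}}f\,dm=\int_{\Gamma^\pm}\int_0^{t_\mp(z)}f_z(\mp s)\,ds\,m^\pm(dz).
\end{equation}
\end{assumption}

\begin{assumption}\label{a:4}
There are positive linear operators $P_0$ and $P_\partial$ from $L^1\times L^1(\Gamma^+,m^+)$ to $L^1$ and to $L^1(\Gamma^-,m^-)$, respectively, such that
\begin{equation}\label{e:jump}
\int_E f\,\jump v\,dm+\int_{\Gamma^+}f_+\,\jump v\,dm^+
=\int_{E^0}v\,P_0(f,f_+)\,dm+\int_{\Gamma^-}v\,P_\partial(f,f_+)\,dm^-
\end{equation}
for all $(f,f_+)$ and all bounded Borel $v$ on $E$. As a density of post-jump positions, $P_\partial(f,f_+)$ is understood to vanish outside $E$.
\end{assumption}

\begin{remark}
In \cite{GT} the last two assumptions are written for indicator functions, which is equivalent. It is also required there that $m^\pm$ are finite and that $m(\partial E)=0$; we need neither. The description of arcs in Section~\ref{s:prel} and the convention on $P_\partial$ are implicit in \cite{GT}. The former underlies its definitions of the process, of the boundary measures and of the test functions. The latter enters the mass balance in the proof of \cite[Theorem 4.1]{GT}.
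\end{remark}

\begin{theorem}[{\cite[Theorem 2.5]{GT}}]\label{t:1}
Under Assumptions~\ref{a:1}--\ref{a:4}, there is a substochastic semigroup $\{P(t)\}_{t\ge0}$ on $L^1$ induced by the minimal process.
\end{theorem}

The proof, in Section~\ref{s:p1}, uses nothing from Section~\ref{s:flow} except Lemma~\ref{l:null}.

\subsection{The generator}

Let $\mathfrak{N}$ consist of the bounded Borel functions $\psi$ with compact support in $E^0$ that are continuously differentiable along every arc and for which $\mathfrak{X}\psi(x)=\frac{d}{dt}\psi(\phi_t(x))|_{t=0}$ is bounded and Borel. For $f,g\in L^1$ we write $f\in\D_{\max}$ and $\Tm f=g$ if
\begin{equation}\label{e:Tm}
\int_E g\psi\,dm=\int_E f\,\mathfrak{X}\psi\,dm,\qquad\psi\in\mathfrak{N}.
\end{equation}
The traces of $f$ are the limits
\[
\Tr^\pm f(z)=\lim_{s\downarrow0}f_z(\mp s),\qquad z\in\Gamma^\pm.
\]
We show in Section~\ref{s:green} that they exist $m^\pm$-a.e.\ for a suitable version of $f\in\D_{\max}$, and that $\Tr^+f$ is integrable if $\Tr^-f$ is. Hence on
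\[
\D=\{f\in\D_{\max}:\Tr^-f\in L^1(\Gamma^-,m^-),\ qf\in L^1\}
\]
we may define
\[
Af=\Tm f-qf,\qquad Bf=P_0(qf,\Tr^+f),\qquad\Psi f=P_\partial(qf,\Tr^+f).
\]
Let $A_\Psi$ be the restriction of $A$ to $\D(A_\Psi)=\{f\in\D:\Tr^-f=\Psi f\}$.

\begin{theorem}[{\cite[Theorem 2.8]{GT}}]\label{t:2}
Under Assumptions~\ref{a:1}--\ref{a:4}, the generator $(G,\D(G))$ of the induced semigroup satisfies
\[
\D(A_\Psi)\subset\D(G)\qquad\text{and}\qquad Gf=Af+Bf,\quad f\in\D(A_\Psi).
\]
The semigroup is stochastic whenever $\D(G)=\D(A_\Psi)$.
\end{theorem}

This is proved in Section~\ref{s:p2}.

\section{Flows and the transport operator}\label{s:flow}

Only Assumptions~\ref{a:1} and~\ref{a:3} are used in this section.

\subsection{Null sets}

\begin{lemma}\label{l:null}
Let $N\subset\tE$ be a Borel set.
\begin{enumerate}[\upshape(a)]
\item $m(N)=0$ if and only if $\{s\in\R:\phi_s(x)\in N\}$ is Lebesgue null for $m$-a.e.\ $x\in\tE$. In particular, $m(E\setminus E^0)=0$.
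\item If $m(N)=0$, then $\{s\in(0,t_\mp(z)):\phi_{\mp s}(z)\in N\}$ is Lebesgue null for $m^\pm$-a.e.\ $z$.
\item If $\psi$ is bounded and Borel and $f\in L^1$, then for $m$-a.e.\ $x$, as $n\to\infty$,
\[
n\int_0^{1/n}\psi(\phi_s(x))\,ds\to\psi(x)\qquad\text{and}\qquad n\int_0^{1/n}f_x(s)\,ds\to f(x).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{e:cv} and Tonelli's theorem,
\begin{equation}\label{e:ton}
\int_{\tE}\int_a^b|f_x(s)|\,ds\,m(dx)=(b-a)\int_{\tE}|f|\,dm,\qquad a<b.
\end{equation}
Since $J>0$, the choice $f=\one_N$ in \eqref{e:ton} and in \eqref{e:bd} gives the equivalence in (a) and part (b). The times at which a trajectory visits $\Gamma^-$ are isolated from the right, hence countable, so $m(\Gamma^-)=0$.

For (c), let $N$ be the Borel set on which one of the two limits fails. For a.e.\ $x$ the function $f_x$ is locally integrable, by \eqref{e:ton}. If $r$ is a Lebesgue point of both $s\mapsto\psi(\phi_s(x))$ and $f_x$, then $\phi_r(x)\notin N$, by \eqref{e:cv}. Thus $m(N)=0$ by (a).
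\end{proof}

\subsection{Traces and Green's identity}\label{s:green}

For integrable Borel functions $u,g$ on $E$ consider the condition
\begin{equation}\label{e:ac}
u_x(a)-u_x(b)=\int_a^b g_x(s)\,ds\quad\text{for all }a,b\in I_x,\qquad\text{for $m$-a.e. }x\in E^0.
\end{equation}
By \eqref{e:cv}, the exceptional points $x$ form a union of arcs. By Lemma~\ref{l:null}(b), the identity therefore holds on the arc ending (starting) at $m^\pm$-a.e.\ $z\in\Gamma^\pm$. By \eqref{e:bd}, the function $g^\pm_*(z)=\int_0^{t_\mp(z)}|g_z(\mp s)|\,ds$ has $m^\pm$-integral at most $\|g\|$. Consequently, under \eqref{e:ac}, the traces of $u$ exist $m^\pm$-a.e.\ and
\begin{equation}\label{e:dom}
|u_z(\mp s)-\Tr^\pm u(z)|\le g^\pm_*(z),\qquad 0<s<t_\mp(z).
\end{equation}
Any other version of $u$ that has traces has the same ones, again by Lemma~\ref{l:null}(b).

The next two lemmas correspond to \cite[Theorem 3.6]{ABL09} and \cite[Proposition 4.6]{ABL07}, as adapted in \cite{GT}. We prove them directly.

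\begin{lemma}\label{l:ac}
Every $f\in\D_{\max}$ has a version $u$ that satisfies \eqref{e:ac} with $g=\Tm f$.
\end{lemma}

\begin{proof}
Fix rationals $a<0<b$, a function $\varrho\in C_c^1(a,b)$, and a compact subset $C$ of $E_{a,b}=\{x\in E^0:[a,b]\subset I_x\}$. Put
\[
\psi(y)=\int_\R\varrho(s)\one_{\phi_s(C)}(y)\,ds,\qquad\text{so that}\qquad
\psi(\phi_t(y))=\int_\R\varrho(s+t)\one_{\phi_s(C)}(y)\,ds.
\]
This function vanishes outside the compact set $\phi([a,b]\times C)\subset E^0$. Hence $\psi\in\mathfrak{N}$, and $\mathfrak{X}\psi$ is obtained by replacing $\varrho$ with $\varrho'$. By \eqref{e:cv}, equation \eqref{e:Tm} becomes
\[
\int_C\int_a^b\big(\varrho(s)g_x(s)-\varrho'(s)f_x(s)\big)\,ds\,m(dx)=0.
\]
Since $m$ is Radon and $C$ is arbitrary, the inner integral vanishes for a.e.\ $x\in E_{a,b}$. Now vary $a$ and $b$, and let $\varrho$ run through a countable set dense in the $C^1$ norm. We find that, for a.e.\ $x\in E^0$, the function $f_x$ has weak derivative $-g_x$ on $I_x$. It therefore agrees a.e.\ on $I_x$ with a primitive of $-g_x$.

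Define $u(y)=\lim_n n\int_0^{1/n}f_y(s)\,ds$ where a finite limit exists, and $u(y)=0$ elsewhere. Then $u=f$ a.e., by Lemma~\ref{l:null}(c). For $x$ as above and every $r\in I_x$ we have $u_x(r)=\lim_n n\int_r^{r+1/n}f_x(s)\,ds$, which is the value of that primitive at $r$.
\end{proof}

\begin{lemma}\label{l:green}
If \eqref{e:ac} holds and $\Tr^-u$ is $m^-$-integrable, then $\Tr^+u$ is $m^+$-integrable and
\[
\int_E g\,dm=\int_{\Gamma^-}\Tr^-u\,dm^--\int_{\Gamma^+}\Tr^+u\,dm^+.
\]
\end{lemma}

\begin{proof}
For $t>0$ put
\[
b_t^\pm(u)=\frac1t\int_{\{x\in E^0:\,t_\pm(x)\le t\}}u\,dm
=\int_{\Gamma^\pm}\frac1t\int_0^{t\wedge t_\mp(z)}u_z(\mp s)\,ds\,m^\pm(dz),
\]
where the second equality is \eqref{e:bd}. The map $\phi_t$ sends $E_t=\{x\in E^0:t_+(x)>t\}$ onto $\{x\in E^0:t_-(x)>t\}$. So \eqref{e:cv} gives, for any integrable $u$,
\begin{equation}\label{e:bal}
b_t^-(u)-b_t^+(u)=\frac1t\int_{E_t}\big(u_x(0)-u_x(t)\big)\,m(dx).
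\end{equation}
Apply this first to $|u|$. By \eqref{e:ac}, \eqref{e:ton} and \eqref{e:dom},
\[
b_t^+(|u|)\le b_t^-(|u|)+\|g\|\le\|\Tr^-u\|+2\|g\|,
\]
so $\Tr^+u$ is integrable by Fatou's lemma. Now \eqref{e:dom} and dominated convergence give $b_t^\pm(u)\to\int\Tr^\pm u\,dm^\pm$ as $t\downarrow0$. By \eqref{e:ac} and \eqref{e:cv}, the right-hand side of \eqref{e:bal} equals
\[
\frac1t\int_0^t\int_{\phi_s(E_t)}g\,dm\,ds.
\]
This tends to $\int_E g\,dm$, because for $0\le s\le t$ the set $\phi_s(E_t)$ contains $\{x\in E^0:t_+(x)\wedge t_-(x)>t\}$, which increases to $E^0$.
\end{proof}

\section{Proofs of main results}\label{s:proofs}

\subsection{Proof of Theorem~\ref{t:1}}\label{s:p1}

\begin{lemma}\label{l:occ}
If $X(0)$ has a density and $N\in\mathcal{B}(E)$ is $m$-null, then almost surely the set $\{t:X(t)\in N\}$ is Lebesgue null.
\end{lemma}

\begin{proof}
Let $\nu(C)=m(C)+m^-(C\cap\Gamma^-)$ for $C\in\mathcal{B}(E)$. By Lemma~\ref{l:null}(a) and (b), for each $m$-null set $M$,
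\begin{equation}\label{e:avoid}
\{s\in(0,t_+(x)):\phi_s(x)\in M\}\text{ is Lebesgue null for $\nu$-a.e. }x.
\end{equation}
The process follows the flow on each interval $[\tau_n,\tau_{n+1})$. It is thus enough to show that the law of every $X(\tau_n)$ on $\{\tau_n<\infty\}$ is absolutely continuous with respect to $\nu$. By induction, this follows once we know that $\nu(C)=0$ implies $\mathbb{P}_x(\tau_1<\infty,\,X(\tau_1)\in C)=0$ for $\nu$-a.e.\ $x$.

Let $\nu(C)=0$ and $Z=\{y:\jump(y,C)>0\}$. Taking $v=\one_C$ and strictly positive $f,f_+$ in \eqref{e:jump} gives $m(Z\cap E)=m^+(Z\cap\Gamma^+)=0$. Let $M$ be the union of $Z\cap E$ and of all arcs that end in $Z\cap\Gamma^+$. Then $m(M)=0$ by \eqref{e:bd}. Start the process at a point $x$ as in \eqref{e:avoid}. Its arc does not end in $Z$, and the law of $\tau_1$ has a density on $[0,t_+(x))$ by \eqref{e:tau}. So almost surely the first jump is not made from $Z$, and it does not land in $C$.
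\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:1}]
Regard $L^1$ as a closed subspace of the finite signed measures on $E$ with the total variation norm. By the Markov property, the maps $\mu\mapsto\mu P_t=\int_E P_t(x,\cdot)\,\mu(dx)$ form a semigroup of positive contractions on the measures. Hence
\[
L=\{\mu\in L^1:\ t\mapsto\mu P_t\text{ is a continuous map from $[0,\infty)$ into }L^1\}
\]
is a closed linear subspace of $L^1$. The theorem asserts that $L=L^1$.

For $\mu\in L^1$ define the measure $\mu_n=n\int_0^{1/n}\mu P_s\,ds$, the integral being taken setwise. Then
\[
\mu_nP_t=n\int_t^{t+1/n}\mu P_s\,ds.
\]
This measure vanishes on $m$-null sets by Lemma~\ref{l:occ}, and it is Lipschitz in $t$ with constant $2n\|\mu\|$. Thus $\mu_n\in L$.

Let $\psi$ be bounded and Borel. Under $\mathbb{P}_x$ we have $X(s)=\phi_s(x)$ for $s<\tau_1$, and $\tau_1>0$ almost surely. So Lemma~\ref{l:null}(c) and bounded convergence give
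\[
\int_E\psi\,d\mu_n=\int_E\mathbb{E}_x\Big[n\int_0^{1/n}\psi(X(s))\,ds\Big]\mu(dx)\longrightarrow\int_E\psi\,d\mu.
\]
That is, $\mu_n\to\mu$ weakly in $L^1$. A closed subspace is weakly closed, so $\mu\in L$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:2}}\label{s:p2}

\begin{proof}
Fix a bounded Borel function $\psi$ on $E$ and let
\[
v(x)=\mathbb{E}_x\int_0^{\tau_\infty}e^{-t}\psi(X(t))\,dt,\qquad x\in E.
\]
This function is bounded. Since $(I-G)^{-1}h=\int_0^\infty e^{-t}P(t)h\,dt$, formula \eqref{e:ind} gives
\begin{equation}\label{e:dual}
\int_E vh\,dm=\int_E\psi\,(I-G)^{-1}h\,dm,\qquad h\in L^1.
\end{equation}
Put $\kappa(x,t)=\exp\{-t-\int_0^tq(\phi_r(x))\,dr\}$. For $0\le t<t_+(x)$, start the process at $\phi_t(x)$ and condition on its first jump. By \eqref{e:tau},
\[
\kappa(x,t)\,v(\phi_t(x))=\int_t^{t_+(x)}\kappa(x,s)\,(\psi+q\jump v)(\phi_s(x))\,ds+\kappa(x,t_+(x))\,\jump v(\phi_{t_+(x)}(x)),
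\]
where the last term is absent if $t_+(x)=\infty$. By Assumption~\ref{a:2}, the function $\kappa(x,\cdot)$ is strictly positive and locally absolutely continuous on $[0,\infty)$. Hence $t\mapsto v(\phi_t(x))$ is locally absolutely continuous on $[0,t_+(x))$, with derivative
\[
\big((1+q)v-\psi-q\jump v\big)(\phi_t(x)).
\]
If $t_+(x)<\infty$, it tends to $\jump v(\phi_{t_+(x)}(x))$ as $t\uparrow t_+(x)$.

Now let $f\in\D(A_\Psi)$, in the version given by Lemma~\ref{l:ac}, and set $u=fv$. Since $u_x(s)=f_x(s)v(\phi_s(x))$, the product rule shows that \eqref{e:ac} holds with
\[
g=(Af-f)v+f\psi+qf\,\jump v\in L^1.
\]
The traces are $\Tr^+u=\Tr^+f\cdot\jump v$ and $\Tr^-u=v\,\Psi f$. (On $\Gamma^-\setminus E$ both sides of the last equality vanish, because $v$ is bounded and $\Tr^-f=\Psi f=0$ there.) Lemma~\ref{l:green} yields
\[
\int_E(Af-f)v\,dm+\int_E f\psi\,dm+\Big[\int_E qf\,\jump v\,dm+\int_{\Gamma^+}\Tr^+f\,\jump v\,dm^+\Big]=\int_{\Gamma^-}v\,\Psi f\,dm^-.
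\]
By \eqref{e:jump}, the bracket equals $\int_E v\,Bf\,dm+\int_{\Gamma^-}v\,\Psi f\,dm^-$. The integrals over $\Gamma^-$ cancel, and \eqref{e:dual} leaves
\[
\int_E f\psi\,dm=\int_E v\,(f-Af-Bf)\,dm=\int_E\psi\,(I-G)^{-1}(f-Af-Bf)\,dm.
\]
As $\psi$ was arbitrary, $f=(I-G)^{-1}(f-Af-Bf)$. Thus $f\in\D(G)$ and $Gf=Af+Bf$.

Finally, Lemma~\ref{l:green} with $u=f$ and \eqref{e:jump} with $v=\one_E$ give $\int_E Gf\,dm=0$ for $f\in\D(A_\Psi)$. For every $h\in L^1$ we have $P(t)h-h=G\int_0^tP(s)h\,ds$. So if $\D(G)=\D(A_\Psi)$, then $P(t)$ preserves integrals.
\end{proof}

\appendix
\section{The perturbation theorem}\label{s:app}

This appendix is independent of the rest of the paper, and its operators are abstract. The series below and the estimate for it follow Kato \cite{kato}, as do the proofs in \cite{GT,tyran20}. We dispense with their approximating semigroups by checking the resolvent identity directly.

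\begin{theorem}[{\cite[Theorem 3.1]{GT}}]
Let $L^1=L^1(m)$ and $L^1_\partial=L^1(m_\partial)$, and let $\D\subset L^1$ be a subspace. Let $A,B\colon\D\to L^1$ and $\Psi_0,\Psi\colon\D\to L^1_\partial$ be linear, with $B,\Psi_0,\Psi$ positive. Suppose that
\begin{enumerate}[\upshape(i)]
\item the restriction $A_0$ of $A$ to $\ker\Psi_0$ generates a substochastic semigroup;
\item for each $\lambda>0$ there is a positive linear $\Psi(\lambda)\colon L^1_\partial\to\ker(\lambda-A)$ with $\Psi_0\Psi(\lambda)=I$, unless $\Psi_0=0$, in which case we put $\Psi(\lambda)=0$;
\item $\int(Af+Bf)\,dm+\int(\Psi f-\Psi_0f)\,dm_\partial\le0$ for all nonnegative $f\in\D$.
\end{enumerate}
Then the restriction of $A+B$ to $\ker(\Psi_0-\Psi)$ has an extension $G$ that generates a substochastic semigroup. With $V_\lambda=(\lambda-A_0)^{-1}$ and $K_\lambda=V_\lambda B+\Psi(\lambda)\Psi$, the resolvent of $G$ at $\lambda>0$ is the strongly convergent series $R_\lambda=\sum_{n\ge0}K_\lambda^nV_\lambda$.
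\end{theorem}

\begin{proof}
The operator $K_\lambda\colon\D\to\D$ is positive and $(\lambda-A)K_\lambda=B$. Also $\Psi_0K_\lambda=\Psi$ unless $\Psi_0=0$. Put $c(f)=\int(\lambda-A)f\,dm+\int\Psi_0f\,dm_\partial$. For nonnegative $f\in\D$, condition (iii) gives $c(f)\ge0$ and $\lambda\|f\|+c(K_\lambda f)\le c(f)$. Therefore
\begin{equation}\label{e:sum}
\lambda\sum_{n\ge0}\|K_\lambda^nf\|\le c(f).
\end{equation}
For $h\ge0$ we have $c(V_\lambda h)=\|h\|$, so $\lambda R_\lambda$ is a positive contraction. Moreover $R_\lambda h\ge V_\lambda h$, whence $\|\lambda R_\lambda h-\lambda V_\lambda h\|\le\|h\|-\|\lambda V_\lambda h\|$. Since $\lambda V_\lambda\to I$ strongly as $\lambda\to\infty$, so does $\lambda R_\lambda$.

We have $V_\lambda-V_\mu=(\mu-\lambda)V_\mu V_\lambda$. Likewise $K_\lambda-K_\mu=(\mu-\lambda)V_\mu K_\lambda$, because both sides map into $\ker\Psi_0$ and agree after applying $\mu-A$. Telescoping gives
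\[
K_\lambda^nV_\lambda-K_\mu^nV_\mu=(\mu-\lambda)\sum_{j=0}^nK_\mu^jV_\mu K_\lambda^{n-j}V_\lambda,
\]
and summing over $n$ gives $R_\lambda-R_\mu=(\mu-\lambda)R_\mu R_\lambda$. The operators $R_\lambda$ thus have a common kernel and a common range. As $\lambda R_\lambda\to I$, the kernel is trivial and the range is dense. So $R_\lambda=(\lambda-G)^{-1}$ for a densely defined operator $G$, which generates a substochastic semigroup by the Hille--Yosida theorem.

If $\Psi_0f=\Psi f$ and $h=(\lambda-A-B)f$, then $f-K_\lambda f\in\ker\Psi_0$ and $V_\lambda h=f-K_\lambda f$. By its definition, $K_\lambda f$ is a difference of nonnegative elements of $\D$, so $K_\lambda^nf\to0$ by \eqref{e:sum}. Hence $R_\lambda h=f$, that is, $f\in\D(G)$ and $Gf=Af+Bf$.
\end{proof}

\end{document}
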